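\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{mthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\MP}{\mathcal P}
\newcommand{\Po}{\mathcal P_o^n}
\newcommand{\Poo}{\mathcal P_{(o)}^n}
\newcommand{\MF}{\mathcal F}
\newcommand{\MH}{\mathcal H}
\newcommand{\MV}{\mathcal V}
\newcommand{\No}{\mathcal N_o}
\newcommand{\lct}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\newcommand{\Ten}{(\R^n)^{\otimes p}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\relint}{relint}
\DeclareMathOperator{\sgn}{sgn}

\title{\bf SL($n$) Contravariant Tensor Valuations of All Orders}
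\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
All $\SL(n)$ contravariant tensor valuations on polytopes in $\R^n$ are classified, for every order and every $n\ge2$, with no symmetry or regularity assumption. This answers a question of Li and Ma, who treated orders up to $n$. On polytopes with the origin in their interiors, all measurable $\SL(n)$ equivariant valuations with values in an arbitrary finite-dimensional representation are classified. This removes the symmetry assumption from a theorem of Haberl and Parapatits, and new valuations appear. An example shows that on this smaller domain Cauchy functions do not account for all non-measurable valuations.
\end{abstract}

\section{Introduction}

A map $Z$ from a family of subsets of $\R^n$ to a real vector space is a \emph{valuation} if
\[
Z(P)+Z(Q)=Z(P\cup Q)+Z(P\cap Q)
\]
whenever all four sets belong to the family. It is \emph{simple} if it is zero on sets of dimension less than $n$. Since Hadwiger's characterization of the intrinsic volumes \cite{Had}, a basic problem has been to determine the valuations that intertwine a given group. For the special linear group there are three usual domains: the set $\MP^n$ of nonempty convex polytopes, the set $\Po$ of those containing the origin $o$, and the set $\Poo$ of those containing $o$ in their interiors.

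On $\Poo$ the theory began with Ludwig \cite{Lud02,Lud03}. Haberl and Parapatits \cite{HP14,HP16,HP17} classified the measurable valuations with values in symmetric tensors. On $\Po$ and $\MP^n$ no regularity is needed. Scalars were treated by Ludwig and Reitzner \cite{LR17}, and vectors by Zeng and Ma \cite{ZM} and by Li, Ma and Wang \cite{LMW}. For symmetric tensors of any order, the contravariant case is due to Tang, Li and Leng \cite{TLL}, and the covariant case for $n\ge3$ was recently settled by Zeng and Cheng \cite{ZC}. Li and Ma \cite{LM} dropped the symmetry assumption for contravariant tensors of order $p\le n$. For $p>n$ they gave a list of examples and asked whether these and their permutations span all valuations. We show that they do, and then solve the corresponding problem on $\Poo$.

We regard elements of $\Ten$ as $p$-linear forms on $\R^n$ and put $(\phi\cdot t)(y_1,\dots,y_p)=t(\phi^ty_1,\dots,\phi^ty_p)$. A \emph{permutation} of $t$ is obtained by permuting its arguments, and $t^k$ is the $k$-fold tensor power. A map $Z$ is \emph{$\SL(n)$ contravariant} if $Z(\phi P)=\phi^{-t}\cdot Z(P)$ for $\phi\in\SL(n)$. As in \cite{LM}, the Levi-Civita tensor and the cross tensor of $x\in\R^n$ are
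\[
\lct(y_1,\dots,y_n)=\det(y_1,\dots,y_n),\qquad x^\times(y_1,\dots,y_{n-1})=\det(y_1,\dots,y_{n-1},x).
\]

Let $P\in\MP^n$ have support function $h_P$, and let $F(P,u)$ be its face with outer unit normal $u$. Let $\No(P)$ be the set of $u$ with $\dim F(P,u)=n-1$ and $h_P(u)\ne0$, and put $V(P,u)=\frac1nh_P(u)\MH^{n-1}(F(P,u))$. For integers $r,s\ge0$ and a \emph{Cauchy function} $\zeta$, that is, an additive map $\R\to\R$, set
\begin{align*}
M_\times^{r,s}(P)&=\sum_{u\in\No(P)}h_P(u)^{1-s}\int_{F(P,u)}(x^\times)^r\otimes u^s\,d\MH^{n-1}(x),\\
C_\zeta^s(P)&=\sum_{u\in\No(P)}h_P(u)^{-s}\,\zeta(V(P,u))\,u^s .
\end{align*}
Write $V_0$ for the Euler characteristic and $V_0'(P)=(-1)^{\dim P}V_0(\{o\}\cap\relint P)$. In the plane, let $\rho$ be the clockwise rotation by $\pi/2$, so that $x^\times=\rho x$. For $s\ge1$ put
\[
A^{(s)}(P)=\sum_{u\in S^1:\,h_P(u)=0}(v_u^s+w_u^s),\qquad\text{where }F(P,u)=[v_u,w_u].
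\]
Here $v_u=w_u$ is allowed, and only finitely many terms are nonzero.

\begin{mthm}\label{thm:1}
Let $n\ge2$ and $p\ge0$. A map $Z:\Po\to\Ten$ is an $\SL(n)$ contravariant valuation if and only if it is a linear combination of permutations of the following maps, where $r,s,k\ge0$ are integers:
\begin{itemize}
\item[\rm(i)] $M_\times^{r,s}$, with $(n-1)r+s=p$;
\item[\rm(ii)] $C_\zeta^s\otimes\lct^k$, with $s+nk=p$ and $\zeta$ a Cauchy function;
\item[\rm(iii)] $V_0\,\lct^k$ and $V_0'\,\lct^k$, with $nk=p$;
\item[\rm(iv)] only for $n=2$: $P\mapsto A^{(s)}(\rho P)\otimes\lct^k$, with $s\ge1$ and $s+2k=p$.
\end{itemize}
\end{mthm}

Square brackets denote convex hulls. On all polytopes the result is as follows.

\begin{mthm}\label{thm:2}
Let $n\ge2$ and $p\ge0$. A map $Z:\MP^n\to\Ten$ is an $\SL(n)$ contravariant valuation if and only if it is a linear combination of permutations of the maps {\rm(i)--(iv)}, of their compositions with $P\mapsto[o,P]$, and of $P\mapsto V_0(\{o\}\cap P)\,\lct^k$ with $nk=p$.
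\end{mthm}

On $\Poo$ there are many more valuations, and they are best described by highest weights. A \emph{module} is a finite-dimensional real rational representation. A map $Z$ into an $\SL(n)$ module $W$ is \emph{equivariant} if $Z(\phi P)=\phi Z(P)$ for $\phi\in\SL(n)$. This covers covariant, contravariant and mixed tensors. For $\lambda\in\Z^n$ with $\lambda_1\ge\dots\ge\lambda_n$, let $S_\lambda$ be the irreducible $\GL(n)$ module of highest weight $\lambda$. Let $\Lambda_n$ be the set of such $\lambda$ with
\[
\lambda_2\le1,\qquad\lambda_{n-1}\ge-1,\qquad\lambda_j\ne0\ \text{ for all }j .
\]

For a convex body $K$ with $o$ in its interior and polar body $K^*$, put
\[
N(K)=\{(x,\xi)\in K\times K^*:\langle x,\xi\rangle=1\}.
\]
This is the image of the normal cycle of $K$ under $(x,u)\mapsto(x,u/\langle x,u\rangle)$, and we orient it accordingly. Let $\widehat N(K)=[0,1]\cdot N(K)$ be the cone with boundary $N(K)$. Suppose that $\lambda\in\Lambda_n$ has $i$ positive entries, and let $r=\max\{\lambda_1-1,0\}$ and $s=\max\{-\lambda_n-1,0\}$. With $V=\R^n$, the module $\Sym^rV\otimes\Sym^sV^*\otimes\bigwedge^iV\otimes\bigwedge^{n-i}V^*$ has highest weight $\lambda$ and contains $S_\lambda$ exactly once. Let $\Pi_\lambda$ be the equivariant projection onto $S_\lambda$, and define
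\begin{equation}\label{eq:Z}
Z_\lambda(K)=\Pi_\lambda\sum_{|I|=i,\ |J|=n-i}\ \int_{\widehat N(K)}x^r\otimes\xi^s\otimes e_I\otimes e_J^*\ dx_I\wedge d\xi_J .
\end{equation}
Here $e_I$ and $e_J^*$ are the standard basis vectors of the exterior powers. We also put $Z_0=V_0$.

\begin{mthm}\label{thm:3}
Let $n\ge2$ and let $W$ be an $\SL(n)$ module. A map $Z:\Poo\to W$ is a Borel measurable equivariant valuation if and only if there are $\SL(n)$ equivariant linear maps $L_\lambda:S_\lambda\to W$ such that
\[
Z=\sum_{\lambda\in\Lambda_n\cup\{0\}}L_\lambda\circ Z_\lambda .
\]
The sum is finite and the $L_\lambda$ are unique. The same formula gives all continuous equivariant valuations on convex bodies with the origin in their interiors.
\end{mthm}

Remark 1. For $n\ge3$, $p\ge2$ and $W=\Sym^p(\R^n)$, only the weights $(p+1,1,\dots,1)$ and $(p-1,-1,\dots,-1)$ contribute. They give the two valuations of Haberl and Parapatits \cite{HP17}. For $n=2$ every irreducible module is a symmetric power, so Theorem \ref{thm:3} is a reformulation of their planar result. We use that result to start an induction.

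Remark 2. Theorem \ref{thm:1} is deduced from a classification for arbitrary modules in which the parameters are unique (Theorem \ref{thm:mod}). With the branching rule, it shows for $n\ge3$ that a nonzero equivariant valuation $\Po\to S_\lambda$ exists if and only if $\lambda_2=\lambda_{n-1}$. Hence, if $\lambda\in\Lambda_n$ has at least two entries of each sign, neither $Z_\lambda$ nor $P\mapsto Z_\lambda(P^*)$ extends to an equivariant valuation on $\Po$. For every $n\ge4$, the weight $(1,\dots,1,-1,-1)$ gives such a contravariant tensor valuation of order four.

Theorem \ref{thm:1} suggests that dropping measurability in Theorem \ref{thm:3} should only introduce Cauchy functions. This is false already for scalars. Let $V_n$ denote volume, and let $\GL^+(n)$ be the group of matrices with positive determinant.

\begin{mthm}\label{thm:4}
For $n\ge2$ there is a nonconstant $\GL^+(n)$ invariant valuation $Z:\Poo\to\R$. It is not of the form $c+\zeta(V_n(P))+\eta(V_n(P^*))$ with Cauchy functions $\zeta,\eta$.
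\end{mthm}

We do not classify the non-measurable valuations on $\Poo$.

In \S\ref{sec:pre} we state the results that we use, and in \S\ref{sec:val} we study the valuations defined above. Theorems \ref{thm:1}, \ref{thm:2}, \ref{thm:3} and \ref{thm:4} are proved in \S\ref{sec:Po}, \S\ref{sec:P}, \S\ref{sec:Poo} and \S\ref{sec:K}, respectively.

\section{Preliminaries and notation}\label{sec:pre}

We identify $\R^m$ with the span of $e_1,\dots,e_m$ and write $T^m=[o,e_1,\dots,e_m]$. Let $\MF$ be the set of $F\in\MP^n$ with $o\notin\aff F$. General references are \cite{Sch} for convexity and \cite{GW} for representations.

\subsection{Valuations on polytopes}

Every valuation $Z$ on $\MP^n$ satisfies the inclusion-exclusion principle \cite[\S6.2]{Sch}: if $\sum a_i\one_{P_i}=0$ with $a_i\in\Z$, then $\sum a_iZ(P_i)=0$. If $Z$ is simple, it suffices that the relation hold almost everywhere.

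If $K,P,Q$ and $P\cup Q$ are polytopes, then
\begin{equation}\label{eq:hull}
[K,P]\cup[K,Q]=[K,P\cup Q],\qquad[K,P]\cap[K,Q]=[K,P\cap Q].
\end{equation}
The first identity is clear. The second follows from it, since $h_{P\cap Q}=\min\{h_P,h_Q\}$ for any two convex bodies with convex union. Thus composition with $P\mapsto[K,P]$ preserves the valuation property.

\begin{thm}[Hadwiger, McMullen; see \cite{Had,McM}]\label{thm:McM}
A translation invariant valuation $Y$ on $\MP^m$ with values in a real vector space is a sum $Y_0+\dots+Y_m$ of translation invariant valuations such that $Y_j(NP)=N^jY_j(P)$ for all positive integers $N$. Moreover, $Y_m=\zeta\circ V_m$ for an additive map $\zeta$.
\end{thm}

The next lemma is standard; compare \cite{LR17}.

\begin{lem}\label{lem:uq}
A valuation on $\Po$ is zero if it vanishes on $\{o\}$ and on $[o,F]$ for all $F\in\MF$. A valuation on $\MP^n$ is zero if it vanishes on these sets and on $\MF$.
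\end{lem}

\begin{proof}
We prove the second statement by induction on $\dim P$. We may assume that $o\in\aff P$, that $\dim P\ge1$, and that the valuation is simple in $\aff P$. Almost everywhere in $\aff P$ we have $\one_P=\sum\pm\one_{[o,F]}$, summed over the facets $F$ of $P$ that belong to $\MF$. So the value at $P$ is zero. For the first statement, apply the second to $P\mapsto Z([o,P])$.
\end{proof}

\subsection{Representations}

Put $|\lambda|=\sum\lambda_j$. The scalar matrix $t$ acts on $S_\lambda$ by $t^{|\lambda|}$. Every $\SL(n)$ module is a direct sum of restrictions of the $S_\lambda$, and so extends to $\GL(n)$. These restrictions are absolutely irreducible, and two of them are isomorphic exactly when the weights differ by a multiple of $(1,\dots,1)$. Each isomorphism class therefore arises from only finitely many $\lambda\in\Lambda_n$. We write $W^\Gamma$ for the space of vectors fixed by a group $\Gamma$, and set
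\[
\widetilde H=\{\phi\in\SL(n):\phi^te_n=e_n\},\qquad H=\{\phi\in\widetilde H:\phi e_n=e_n\}\cong\SL(n-1).
\]

\begin{lem}\label{lem:sym}
Let $W$ be an irreducible $\SL(n)$ module and $f:\R^n\setminus\{o\}\to W$ a nonzero equivariant map. Then $W\cong\Sym^s(\R^n)$ for some $s\ge0$, and $f(v)=cv^s$ with $c\in\R$. In particular, an equivariant map from $\R^n\setminus\{o\}$ to any module is polynomial.
\end{lem}

\begin{proof}
The vector $f(e_1)$ is fixed by the upper unitriangular matrices, so it is a highest weight vector. It is also fixed by the diagonal matrices in $\SL(n)$ with first entry $1$. Hence its weight satisfies $\lambda_2=\dots=\lambda_n$.
\end{proof}

For $y\in\R^m$ define $\tau_y\in\SL(m+1)$ by $\tau_yx=x+x_{m+1}y$. On a $\GL(m+1)$ module $W$ we have $\tau_y=\exp X_y$, where $X_y$ is linear in $y$. We grade $W$ by letting $\diag(t,\dots,t,1)$ act by $t^l$ in \emph{degree} $l$. Then $\GL(m)$ preserves degrees and $X_y$ raises them by one.

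Let $m=n-1$. Write $\mu\prec\lambda$ if $\mu\in\Z^m$ and $\lambda_j\ge\mu_j\ge\lambda_{j+1}$ for all $j$. By the branching rule \cite[Theorem 2.1]{Mol}, $S_\lambda=\bigoplus_{\mu\prec\lambda}S_\mu$ as a $\GL(m)$ module. The summand $S_\mu$ has degree $|\mu|$. Let $\pi_\mu$ be the projection onto it.

\begin{lem}\label{lem:GT}
If $\mu\prec\lambda$ and $\nu=\mu+e_i\prec\lambda$, then $\pi_\nu X_{e_m}$ is not zero on $S_\mu$.
\end{lem}

\begin{proof}
Take a Gelfand--Tsetlin pattern with top rows $\lambda$, $\mu$ and $(\mu_1,\dots,\mu_{m-1})$. Replacing $\mu$ by $\nu$ gives another pattern. By the Gelfand--Tsetlin formulas \cite[Theorem 2.3]{Mol}, the corresponding matrix entry of $X_{e_m}$ is a nonzero multiple of $\prod_{j=1}^n(\mu_i-i-\lambda_j+j)$. The factors with $j\le i$ are negative and the others are positive.
\end{proof}

We also use the first fundamental theorem for $\SL(n)$: the polynomial invariants of several vectors and covectors are generated by their pairings and by the determinants of $n$ vectors or of $n$ covectors.

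\subsection{The planar classification on $\MP^2_{(o)}$}

\begin{thm}[Haberl and Parapatits \cite{HP17}]\label{thm:HP}
The space of measurable $\SL(2)$ equivariant valuations $\MP^2_{(o)}\to\Sym^p(\R^2)$ has dimension $3$ for $p=0$ and dimension $p+1$ for $p\ge1$.
\end{thm}

\section{Valuations and equivariances}\label{sec:val}

Let $W$ be an $\SL(n)$ module. The group $\SL(n)$ acts transitively, by $(\phi,\phi^{-t})$, on the pairs $(x,\xi)$ with $\langle x,\xi\rangle=1$. So for $w\in W^H$ we may define $\Phi_w(\phi e_n,\phi^{-t}e_n)=\phi w$. If $w\in W^{\widetilde H}$, then $\Phi_w$ depends only on $\xi$, and we write $\Phi_w(\xi)$. For $P\in\MP^n$, $w\in W^H$ and an additive map $\zeta:\R\to W^{\widetilde H}$, put
\begin{align*}
M_w(P)&=\sum_{u\in\No(P)}h_P(u)\int_{F(P,u)}\Phi_w\big(x,u/h_P(u)\big)\,d\MH^{n-1}(x),\\
C_\zeta(P)&=\sum_{u\in\No(P)}\Phi_{\zeta(V(P,u))}\big(u/h_P(u)\big).
\end{align*}
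For $n=2$ and an equivariant polynomial map $f:\R^2\to W$ with $f(o)=0$, put
\[
A_f(P)=\sum_{u:\,h_P(u)=0}\big(f(v_u)+f(w_u)\big).
\]

\begin{lem}\label{lem:val}
The maps $M_w$, $C_\zeta$ and $A_f$ are equivariant valuations on $\MP^n$. The first two are simple, and $A_f(F)=2A_f([o,F])$ for $F\in\MF$.
\end{lem}

\begin{proof}
We argue as in \cite[\S3]{LM}. Fix $u$ and let $P\cup Q$ be convex. If $h_P(u)<h_Q(u)$, then $F(P\cap Q,u)=F(P,u)$ and $F(P\cup Q,u)=F(Q,u)$. If $h_P(u)=h_Q(u)$, these two faces are the intersection and the union of $F(P,u)$ and $F(Q,u)$. Within a fixed hyperplane, each summand is a valuation of the face. This proves the valuation property.

A map $\phi\in\SL(n)$ sends supporting half-spaces to supporting half-spaces. It preserves the sign of $h_P(u)$ and the measure $h_P(u)\,d\MH^{n-1}$ on a facet, and it transforms $u/h_P(u)$ by $\phi^{-t}$. This proves equivariance. If $\dim P=n-1$, the terms for $u$ and $-u$ cancel in $M_w$ and in $C_\zeta$. Finally, for $F=[v,v']\in\MF$ in the plane, $A_f([o,F])=f(v)+f(v')$ and $A_f(F)=2f(v)+2f(v')$.
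\end{proof}

The maps (i), (ii) and (iv) of Theorem \ref{thm:1}, and their permutations, are special cases. The maps $V_0$, $V_0'$ and $P\mapsto V_0(\{o\}\cap P)$ are invariant valuations on $\MP^n$ \cite{LR17}. With \eqref{eq:hull}, this proves the ``if'' parts of Theorems \ref{thm:1} and \ref{thm:2}.

We turn to $Z_\lambda$. After the radial integration, \eqref{eq:Z} is the integral over the normal cycle of a smooth form on $\{\langle x,u\rangle>0\}$. Such integrals are continuous valuations; see \cite[\S5]{Ale06}. For $\phi$ in the connected group $\GL^+(n)$, the map $(\phi,\phi^{-t})$ takes $N(K)$ to $N(\phi K)$ and preserves orientation. So $Z_\lambda$ is $\GL^+(n)$ equivariant, and in particular homogeneous of degree $|\lambda|$. This proves the ``if'' part of Theorem \ref{thm:3}.

Let $[v_0,\dots,v_n]\in\Poo$ be a positively oriented simplex, and define $\xi_j$ by $\langle v_i,\xi_j\rangle=1$ for $i\ne j$. The cells of its cycle $N$ are the products $[v_i:i\in I]\times[\xi_j:j\notin I]$. Hence
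\begin{equation}\label{eq:poly}
Z_\lambda([v_0,\dots,v_n])\text{ is a fixed polynomial in }v_0,\dots,v_n,\xi_0,\dots,\xi_n .
\end{equation}

For $n\ge1$ and any $\lambda\in(\Z\setminus\{0\})^n$, put $f_j=x_j^{\lambda_j}$ if $\lambda_j>0$ and $f_j=\xi_j^{-\lambda_j}$ if $\lambda_j<0$. Define
\[
z_\lambda(P)=\int_{\widehat N(P)}df_1\wedge\dots\wedge df_n .
\]
For $\lambda\in\Lambda_n$, the weight space of $\lambda$ in the tensor product used in \eqref{eq:Z} is one-dimensional and lies in $S_\lambda$. So the highest weight coordinate of $Z_\lambda$ is a nonzero multiple of $z_\lambda$.

\begin{lem}\label{lem:pyr}
Let $n\ge2$, fix $j$, and let $\lambda'$ be $\lambda$ with $\lambda_j$ deleted. Let $a$ be the sum of the positive entries of $\lambda'$, and $-b$ the sum of its negative entries. Put $q=|\lambda_j|$. Put $(q',e)=(0,a)$ if $\lambda_j>0$, and $(q',e)=(q,b)$ if $\lambda_j<0$. If $C\in\MP_{(o)}(e_j^\perp)$ and $\alpha\gamma<0$, then
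\begin{equation}\label{eq:pyr}
z_\lambda([\alpha e_j,\gamma e_j+C])=\pm q\,z_{\lambda'}(C)\,\frac{(\alpha-\gamma)^{b+1}}{\alpha^b(\alpha\gamma)^{q'}}\int_0^1\big((1-\theta)\alpha+\theta\gamma\big)^{q-1}\theta^e\,d\theta .
\end{equation}
The sign is constant on each of the regions $\alpha>0$ and $\alpha<0$. Consequently, every $z_\lambda$ is nonzero on some simplex.
\end{lem}

\begin{proof}
Let $P$ be the pyramid and $\sigma=(\alpha-\gamma)/\alpha$. The cycle $N(P)$ has four parts. On the parts over the apex and over the base facet, $x_j$ and $\xi_j$ are constant. The other two are parametrized by $\theta\in[0,1]$ and $(x',\xi')\in N(C)$:
\begin{align*}
x&=\big((1-\theta)\alpha+\theta\gamma\big)e_j+\theta x',&\xi&=\alpha^{-1}e_j+\sigma\xi';\\
x&=\gamma e_j+x',&\xi&=\big((1-\theta)\gamma^{-1}+\theta\alpha^{-1}\big)e_j+\theta\sigma\xi'.
\end{align*}
Let $l_1<\dots<l_{n-1}$ be the indices other than $j$, and let $\omega=f_{l_1}df_{l_2}\wedge\dots\wedge df_{l_{n-1}}$. By Stokes' theorem, $z_\lambda(P)=\pm\int_{N(P)}df_j\wedge\omega$ and $z_{\lambda'}(C)=\int_{N(C)}\omega$.

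If $\lambda_j>0$, only the first parametrized part contributes, and there the integrand is $\theta^a\sigma^b\,df_j\wedge\omega(x',\xi')$. If $\lambda_j<0$, only the second contributes, with integrand $(\theta\sigma)^b\,df_j\wedge\omega(x',\xi')$. In both cases $f_j$ depends only on $\theta$, and integration gives \eqref{eq:pyr}. The last assertion follows by induction, starting from $z_\lambda([\gamma,\alpha])=\alpha^{\lambda_1}-\gamma^{\lambda_1}$ for $n=1$.
\end{proof}

\section{Valuations on $\Po$}\label{sec:Po}

The aim of this section is the following theorem, from which Theorem \ref{thm:1} follows.

\begin{thm}\label{thm:mod}
Let $n\ge2$ and let $W$ be an $\SL(n)$ module. Every equivariant valuation $Z:\Po\to W$ has a unique representation
\begin{equation}\label{eq:mod}
Z=V_0\,w_0+V_0'\,w_0'+M_w+C_\zeta+A_f .
\end{equation}
Here $w_0,w_0'\in W^{\SL(n)}$, $w\in W^H$, and $\zeta:\R\to W^{\widetilde H}$ is additive with $\zeta(1)=0$. The term $A_f$, with $f$ as in \S\ref{sec:val}, occurs only for $n=2$.
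\end{thm}

\subsection{Simple valuations in an affine hyperplane}

\begin{lem}\label{lem:trans}
Let $m\ge1$ and let $W$ be an $\SL(m)$ module. If $Y:\MP^m\to W$ is a simple, translation invariant, equivariant valuation, then $Y=\zeta\circ V_m$ with $\zeta:\R\to W^{\SL(m)}$ additive.
\end{lem}

\begin{proof}
The components $Y_j$ in Theorem \ref{thm:McM} are linear combinations of the maps $P\mapsto Y(NP)$, so they are simple and equivariant. It suffices to show that $w=Y_j(T)$ vanishes for $j<m$ and every $m$-simplex $T=[o,v_1,\dots,v_m]$.

Let $a_i\in\SL(m)$ multiply $v_i$ by $2^{m-1}$ and the other $v_l$ by $1/2$. Let $\psi\in\SL(m)$ fix $v_1$ and send $v_l$ to $v_l-v_1$ for $l\ge2$. The simplex $2a_1T=[o,2^mv_1,v_2,\dots,v_m]$ is dissected into the simplices
\[
[kv_1,(k+1)v_1,v_2,\dots,v_m]=kv_1+\psi^kT,\qquad0\le k<2^m .
\]
Therefore
\begin{equation}\label{eq:eig}
2^ja_1w=\sum_{k=0}^{2^m-1}\psi^kw .
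\end{equation}
On $W$ the $a_i$ are simultaneously diagonalizable with positive eigenvalues. Moreover, $\psi=\exp X$ with $a_1Xa_1^{-1}=2^mX$. So $\psi^k-1$ maps each eigenspace of $a_1$ into the sum of the eigenspaces with larger eigenvalues.

Suppose that $w\ne0$. By \eqref{eq:eig}, the least eigenvalue of $a_1$ that occurs in $w$ is $2^{m-j}>1$. The same holds for every $a_i$. This contradicts $a_1\cdots a_m=1$.
\end{proof}

The next proof uses the fact that the leading part of a translation polynomial valuation is translation invariant, as in \cite{Ale99}. It also uses a sheared Cauchy equation like the one in \cite{HP17}.

\begin{lem}\label{lem:aff}
Let $m\ge1$ and let $W$ be a $\GL(m+1)$ module. Let $Y:\MP^m\to W$ be a simple $\SL(m)$ equivariant valuation with $Y(Q+y)=\tau_yY(Q)$ for all $y\in\R^m$.
\begin{itemize}
\item[\rm(a)] If $Y\ne0$, its nonzero component of least degree is an additive function of $V_m$.
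\item[\rm(b)] There are $w\in W^{\SL(m)}$ and an additive map $\zeta$ with $\zeta(1)=0$, whose values are fixed by $\SL(m)$ and by all $\tau_y$, such that
\[
Y(Q)=\int_Q\tau_yw\,dy+\zeta(V_m(Q)).
\]
\end{itemize}
\end{lem}

\begin{proof}
Let $l$ be the least degree that occurs in $Y$. Since $\tau_y-1$ raises degrees, the component of degree $l$ is translation invariant. By Lemma \ref{lem:trans} it equals $\zeta\circ V_m$, with $\SL(m)$ invariant values. This proves (a).

The valuation $Q\mapsto\int_Q\tau_y\zeta(1)\,dy$ satisfies the hypotheses of the lemma. After subtracting it, we may assume that $\zeta(1)=0$. Fix $i$, and let $G(t)$ be the value of $Y$ on the unit cube stretched by $t>0$ in direction $e_i$. Computing $G(t+1)$ in two ways gives
\[
(\tau_{e_i}-1)G(t)=(\tau_{te_i}-1)G(1).
\]
In degree $l+1$ this reads $X_{e_i}\zeta(t)=tX_{e_i}\zeta(1)=0$. So the values of $\zeta$ are fixed by all $\tau_y$. Hence $Y-\zeta\circ V_m$ satisfies the hypotheses and has only components of degree greater than $l$. Finitely many repetitions prove (b).
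\end{proof}

\subsection{Proofs of Theorem \ref{thm:mod} and Theorem \ref{thm:1}}

\begin{lem}\label{lem:F}
For every equivariant valuation $Y:\MF\to W$ there is a valuation $Z$ of the form \eqref{eq:mod} such that $Y(F)=Z([o,F])$ for all $F\in\MF$.
\end{lem}

\begin{proof}
We may assume that $W$ is irreducible.

\textbf{Step 1. Points.} If $Y$ does not vanish on points, Lemma \ref{lem:sym} gives $W=\Sym^s(\R^n)$ and $Y(\{v\})=cv^s$ with $c\ne0$. If $s=0$, subtract the constant $c$. If $s\ge1$ and $n=2$, subtract $A_f([o,F])$ with $f(v)=cv^s/2$. We show that the remaining case, $s\ge1$ and $n\ge3$, cannot occur (compare \cite{ZM,ZC}).

For $F\subset e_3+\R^2$, contract $Y(F)$ with $e_3^{s-1}$ and project to $\R^3$. The resulting valuation $Y'$ satisfies $Y'(\{v\})=cv$. It is equivariant under $\Gamma=\{\phi\in\SL(3):\phi^te_3=e_3\}$, which acts on $e_3+\R^2$ by all affine maps of determinant one. A segment or triangle $F$ with centroid $g_F$ is preserved by an element of $\Gamma$ of order two or three whose fixed space is $\R g_F$. So $Y'(F)=\kappa(F)g_F$, where $\kappa=\langle Y',e_3\rangle$ is a $\Gamma$ invariant valuation.

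All segments are $\Gamma$ equivalent, so halving one shows that $\kappa=c$ on segments. Now cut a triangle $T$ along a median $I$ into $T_1$ and $T_2$. Then $\kappa(T_1)=\kappa(T_2)$ and $g_{T_1}+g_{T_2}=2g_T$. Hence
\[
\kappa(T)g_T+cg_I=2\kappa(T_1)g_T .
\]
The points $g_T$ and $g_I$ of $e_3+\R^2$ are distinct, hence linearly independent. So $c=0$, a contradiction. We may therefore assume that $Y$ vanishes on points.

\textbf{Step 2. Dimensions $1\le m\le n-2$.} Suppose that $Y$ vanishes in dimensions less than $m$. Make $W$ a $\GL(m+1)$ module through $\psi\mapsto\diag(\psi,1,\dots,1,1/\det\psi)\in\SL(n)$. Then $Q\mapsto Y(e_{m+1}+Q)$ satisfies the hypotheses of Lemma \ref{lem:aff}, and it is $\GL(m)$ equivariant. If it is not zero, its lowest component is $\zeta\circ V_m$ with $\zeta\ne0$.

For $\psi_a=\diag(a,1,\dots,1)\in\GL(m)$ we have $\psi_a\zeta(t)=\zeta(|a|t)$. So $\psi_a\zeta(t)=a\zeta(t)$ for rational $a>0$. Both sides are Laurent polynomials in $a$, so this also holds for $a=-1$. Thus $\zeta(t)=-\zeta(t)$, a contradiction. Since $\SL(n)$ is transitive on the $m$-dimensional affine subspaces missing $o$, the valuation $Y$ vanishes in dimension $m$.

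\textbf{Step 3. Dimension $n-1$.} Extend $W$ to a $\GL(n)$ module and apply Lemma \ref{lem:aff}(b) to $Q\mapsto Y(e_n+Q)$. After multiplying $\zeta$ by $n$, we get $Y(F)=(M_w+C_\zeta)([o,F])$ for $F\subset e_n+\R^{n-1}$. By equivariance this holds for all $F\in\MF$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mod}]
Apply Lemma \ref{lem:F} to $F\mapsto Z([o,F])$. The vector $Z(\{o\})$ is invariant, and $V_0'$ is $1$ on $\{o\}$ and $0$ on every $[o,F]$. So we can choose $w_0'$ such that \eqref{eq:mod} holds on all these sets. By Lemma \ref{lem:uq} it holds on $\Po$.

The values $Z([o,v])=w_0+2f(v)$ and $Z(\{o\})=w_0+w_0'$ determine $w_0$, $f$ and $w_0'$. If $M_w+C_\zeta=0$, evaluation on pyramids over cubes in $e_n+\R^{n-1}$ shows that $\zeta$ is continuous. As $\zeta(1)=0$, we get $\zeta=0$. Shrinking the cube to $e_n$ then gives $w=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
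Let $W=\Ten$, with $\phi$ acting by $t\mapsto\phi^{-t}\cdot t$. We identify the terms of \eqref{eq:mod} by the first fundamental theorem. First, $W^{\SL(n)}$ is spanned by the permutations of $\lct^k$. This gives (iii).

The invariants of $H$ in several vectors are generated by their last coordinates and by the determinants of their projections to $\R^{n-1}$. So $W^H$ is spanned by the permutations of the tensors $w=(e_n^\times)^r\otimes e_n^s$. For these, $\Phi_w(x,\xi)=(x^\times)^r\otimes\xi^s$. This gives (i).

For $w\in W^{\widetilde H}$, the map $\Phi_w(\xi)$ is polynomial, by Lemma \ref{lem:sym} and the automorphism $\phi\mapsto\phi^{-t}$. Thus $\Phi_w(\xi)(y_1,\dots,y_p)$ is a polynomial invariant of one covector and $p$ vectors. So $\Phi_w(\xi)$ is a linear combination of permutations of the tensors $\xi^s\otimes\lct^k$. Expanding $\zeta$ in a basis of $W^{\widetilde H}$ gives (ii). In the same way, for $n=2$, $f(v)$ is a linear combination of permutations of the tensors $(\rho v)^s\otimes\lct^k$ with $s\ge1$. This gives (iv).
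\end{proof}

\section{Extensions to $\MP^n$}\label{sec:P}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Let $Z:\MP^n\to W$ be an equivariant valuation. By Lemma \ref{lem:F} there is a valuation $Z'$ of the form \eqref{eq:mod} such that $P\mapsto Z(P)-Z'([o,P])$ vanishes on $\MF$. Write the restriction of this difference to $\Po$ in the form \eqref{eq:mod}. By Lemma \ref{lem:val}, the valuation
\[
V_0(\{o\}\cap P)\,w_0+V_0'(P)\,w_0'+M_w(P)+C_\zeta(P)+2A_f([o,P])-A_f(P)
\]
has the same restriction to $\Po$, and it also vanishes on $\MF$. By Lemma \ref{lem:uq} it equals $Z(P)-Z'([o,P])$ for all $P\in\MP^n$. For $W=\Ten$, the terms were identified in the proof of Theorem \ref{thm:1}.
\end{proof}

Remark. Our $A^{(s)}$ agrees with that of \cite{LM} on $\MP_o^2$. It cannot be extended by zero to the polygons missing $o$, as the dissection $[o,2v]=[o,v]\cup[v,2v]$ shows.

\section{Valuations on $\Poo$}\label{sec:Poo}

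As in \cite{Lud02,HP17}, we use induction on the dimension, but we work with simplices instead of double pyramids. We show that the value on a simplex is a rational function of its vertices. We then study the leading term of this function as the simplex becomes flat. Branching rules were used for translation invariant valuations in \cite{ABS}.

\subsection{Reduction to simplices}

Call an $n$-dimensional polytope \emph{generic} if none of its facet hyperplanes contains $o$. Such a polytope can be dissected into generic simplices: triangulate its boundary, and take cones from an interior point that avoids the linear spans of the $(n-2)$-simplices.

\begin{lem}\label{lem:simp}
A valuation on $\Poo$ that vanishes on all simplices in $\Poo$ is zero.
\end{lem}

\begin{proof}
Let $\mathcal L$ be the group generated by the indicator functions of the simplices in $\Poo$, modulo null sets. We claim that $\one_T\in\mathcal L$ for every generic simplex $T$. This is clear for $n=1$, and we use induction on $n$.

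Suppose first that $T=[v,C]$ and that the hyperplane $\aff C$ contains a negative multiple $o'$ of $v$. With $o'$ as origin, $C$ is generic in $\aff C$. So $\one_C$ is almost everywhere an integer combination of indicator functions of simplices with $o'$ in their relative interiors. Taking convex hulls with $v$ shows that $\one_T\in\mathcal L$.

Now let $T=[v_0,\dots,v_n]$ be any generic simplex with $o\notin T$. We use the signed decomposition of Lawrence \cite{Law}. After renumbering, there is a linear function $\eta$ with $\eta(v_0)<\dots<\eta(v_n)<0$. Let $b_0,\dots,b_n$ be the barycentric coordinate functions of $T$, and put
\[
K_i=\{b_j\le0\text{ for }j<i,\ b_j\ge0\text{ for }j>i\}.
\]
Splitting $K_i$ according to the sign of $b_i$ gives a telescoping sum, so $\one_T=\sum_i(-1)^i\one_{K_i}$ almost everywhere. The function $\eta-\eta(v_i)=\sum_jb_j(\eta(v_j)-\eta(v_i))$ is positive on $K_i\setminus\{v_i\}$. Hence $T_i=K_i\cap\{\eta\le1\}$ is a generic simplex with apex $v_i$. Its base hyperplane $\{\eta=1\}$ contains a negative multiple of $v_i$. Thus $\one_T=\sum_i(-1)^i\one_{T_i}\in\mathcal L$, which proves the claim.

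For $P\in\Poo$ we therefore have $\one_P=\sum a_i\one_{T_i}$ almost everywhere, with integers $a_i$ and simplices $T_i\in\Poo$. This relation holds at every point $x$. Indeed, for $t<1$ close to $1$, each of these indicator functions is constant near $tx$ and equal there to its value at $x$. Choose $K\in\Poo$ contained in $P$ and in all $T_i$. If $Z$ is the given valuation, then $Q\mapsto Z([K,Q])$ is a valuation on $\MP^n$. Inclusion-exclusion gives $Z(P)=\sum a_iZ(T_i)=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:3}}

We may assume that $W$ is irreducible. The valuations $Z_\lambda$ with $S_\lambda\cong W$ are nonzero by Lemma \ref{lem:pyr}, and their degrees of homogeneity are distinct. This gives uniqueness. The statement on convex bodies follows from the one on polytopes by approximation.

Let $n=2$ and $W=\Sym^p(\R^2)$. The weights in $\Lambda_2$ with $S_\lambda\cong W$ are $(l+p,l)$ with $-1-p\le l\le1$ and $l\notin\{0,-p\}$. There are $p+1$ of them if $p\ge1$. If $p=0$ there are two, and $Z_0$ is a third valuation. So Theorem \ref{thm:HP} proves the planar case.

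Let $\MV_\lambda$ be the space of measurable $\GL^+(n)$ equivariant valuations $\Poo\to S_\lambda$.

\medskip
\textbf{Induction hypothesis.} Let $n\ge3$, and assume Theorem \ref{thm:3} in dimension $m=n-1$. Comparing degrees of homogeneity, we get $\MV_\mu=\R Z_\mu$ for $\mu\in\Lambda_m\cup\{0\}$, and $\MV_\mu=0$ for all other highest weights $\mu\in\Z^m$.

\medskip
For $v=(v_0,\dots,v_n)\in(\R^n)^{n+1}$ put
\[
\Delta_i=(-1)^i\det(v_0,\dots,\widehat{v_i},\dots,v_n),\qquad\Delta=\sum_{i=0}^n\Delta_i=\det(v_1-v_0,\dots,v_n-v_0).
\]
The set $\Omega_n=\{v:\Delta_0,\dots,\Delta_n>0\}$ parametrizes the positively oriented simplices $[v]\in\Poo$. It is invariant under even permutations of the vertices.

\begin{lem}\label{lem:rat}
Let $Z:\Poo\to W$ be a measurable equivariant valuation. There is a rational map $R$, whose denominator is a power of $\Delta\Delta_0\cdots\Delta_n$, such that $Z([v])=R(v)$ on $\Omega_n$.
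\end{lem}

\begin{proof}
Let $g=(v_1-v_0,\dots,v_n-v_0)$, $\beta_i=\Delta_i/\Delta$ and $\beta=(\beta_1,\dots,\beta_n)$. Then $\beta_0=1-\beta_1-\dots-\beta_n$ and $v_i=g(e_i-\beta)$, where $e_0=o$. This identifies $\Omega_n$ with the connected set $\GL^+(n)\times\operatorname{int}T^n$. Put $\delta=(1-\beta_n)\det g$ and $\gamma=-\beta_n/(1-\beta_n)$, and let
\begin{align*}
\phi&=\big((v_1-v_0)/\delta,\ v_2-v_0,\dots,v_m-v_0,\ v_n\big)\in\SL(n),\\
C&=\diag(\delta,1,\dots,1)\Big(T^m-\frac{(\beta_1,\dots,\beta_m)}{1-\beta_n}\Big)\in\MP^m_{(o)} .
\end{align*}
Then $[v]=\phi[e_n,\gamma e_n+C]$.

Fix $\beta_n$, and hence $\gamma$. The map $Q\mapsto Z([e_n,\gamma e_n+Q])$ is a measurable $\SL(m)$ equivariant valuation on $\MP^m_{(o)}$. By the induction hypothesis it is a sum of terms $L_\mu\circ Z_\mu$, over a finite set of weights that depends only on $W$. By \eqref{eq:poly}, $Z([v])$ is then a polynomial of bounded degree in $g$, $1/\det g$ and $\beta_0^{\pm1},\dots,\beta_m^{\pm1}$. So there are $D$ and $D'$, independent of $\beta_n$, such that
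\[
(\beta_0\cdots\beta_n\det g)^DZ([v])
\]
is a polynomial of degree at most $D'$ in $(g,\beta_1,\dots,\beta_{n-1})$ for each fixed $\beta_n$.

An even permutation of the vertices acts linearly on $g$, preserves $\det g$, and permutes $\beta_0,\dots,\beta_n$. So the same statement holds with $\beta_1$ in the role of $\beta_n$. In particular, the displayed function is a polynomial of degree at most $D'$ in $\beta_n$ when the other variables are fixed. By Lagrange interpolation in $\beta_n$, it is locally a polynomial in $(g,\beta)$. By connectedness it is a polynomial.
\end{proof}

Write $R(tv)=\sum_dt^dR^{(d)}(v)$, a finite sum. Each $R^{(d)}$ is a linear combination of finitely many maps $v\mapsto R(tv)$ with $t>0$. So it comes from a measurable equivariant valuation $Z^{(d)}$. By Lemma \ref{lem:simp}, $Z=\sum Z^{(d)}$ and $Z^{(d)}$ is homogeneous of degree $d$. If $W=S_\kappa$, then
\[
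Z^{(d)}(\phi P)=(\det\phi)^l\,\phi Z^{(d)}(P)\quad\text{for }\phi\in\GL^+(n),\qquad l=(d-|\kappa|)/n .
\]
If $Z^{(d)}\ne0$, then $l$ is an integer, because $R^{(d)}$ is rational and nonzero. So $Z^{(d)}\in\MV_\lambda$ with $\lambda=\kappa+(l,\dots,l)$. The next lemma therefore completes the proof of Theorem \ref{thm:3}.

\begin{lem}\label{lem:main}
If $\MV_\lambda\ne0$, then $\lambda\in\Lambda_n\cup\{0\}$ and $\dim\MV_\lambda=1$.
\end{lem}

\begin{proof}
Let $0\ne Z\in\MV_\lambda$. Its rational map $R$ is nonzero by Lemma \ref{lem:simp}. It is invariant under even permutations and satisfies $R(\phi v)=\phi R(v)$. These are identities of rational maps, so they also hold over $\mathbb C$.

The polynomial $\Delta$ is irreducible. Write $R=\Delta^k\widetilde R$ with $k\in\Z$, where $\widetilde R$ has a power of $\Delta_0\cdots\Delta_n$ as denominator and a numerator not divisible by $\Delta$. For $y=(y_0,\dots,y_n)\in(\R^m)^{n+1}$ define the rational map
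\[
B(y)=\widetilde R(y_0+e_n,\dots,y_n+e_n).
\]
Every complex tuple with $\Delta=0$ and $\Delta_0\cdots\Delta_n\ne0$ is the image of a tuple in $e_n+\mathbb C^m$ under an invertible linear map. Hence $B\ne0$. Moreover, $B$ is $\SL(m)$ equivariant and invariant under even permutations, and
\begin{equation}\label{eq:B}
B(y)=\tau_{y_n}B(y_0-y_n,\dots,y_m-y_n,o).
\end{equation}
Put $B_\mu=\pi_\mu B$ for $\mu\prec\lambda$.

\textbf{Step 1. Pyramids.} For $\mu\in\Lambda_m\cup\{0\}$, let $R_\mu$ be the rational map that agrees with $Z_\mu$ on $\Omega_m$; it exists by \eqref{eq:poly}. For all other $\mu$ put $R_\mu=0$. Let $\delta(y)=\det(y_1-y_0,\dots,y_m-y_0)$.

For $\gamma<0<\alpha$, the valuation $Q\mapsto\pi_\mu Z([\alpha e_n,\gamma e_n+Q])$ belongs to $\MV_\mu$. If $(y_0,\dots,y_m)\in\Omega_m$, then $(y_0+\gamma e_n,\dots,y_m+\gamma e_n,\alpha e_n)$ lies in $\Omega_n$ and has $\Delta=(\alpha-\gamma)\delta(y)$. Hence
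\[
\pi_\mu\widetilde R(y_0+\gamma e_n,\dots,y_m+\gamma e_n,\alpha e_n)=a_\mu(\alpha,\gamma)\,\delta(y)^{-k}R_\mu(y_0,\dots,y_m)
\]
with scalars $a_\mu(\alpha,\gamma)$. For fixed $(y_0,\dots,y_m)\in\Omega_m$, each $\Delta_i$ is a nonzero multiple of $\alpha$ or of $\gamma$. So if $R_\mu\ne0$, then $a_\mu$ is a Laurent polynomial. We may therefore put $\alpha=\gamma=1$ and obtain constants $c_\mu$ with
\begin{equation}\label{eq:c}
B_\mu(y_0,\dots,y_m,o)=c_\mu\,\delta(y)^{-k}R_\mu(y_0,\dots,y_m)\qquad\text{for all }\mu\prec\lambda .
\end{equation}

From now on let $\mu$ satisfy $B_\mu\ne0$, with $|\mu|$ minimal. Since $\tau_{y_n}-1$ raises degrees, \eqref{eq:B} and \eqref{eq:c} give
\begin{equation}\label{eq:low}
B_\mu(y)=c_\mu\,\delta(y)^{-k}R_\mu(y_0-y_n,\dots,y_m-y_n).
\end{equation}
In particular, $c_\mu\ne0$ and $\mu\in\Lambda_m\cup\{0\}$.

\textbf{Step 2.} \emph{Either $\mu=0$ and $k=0$, or all entries of $\mu$ are $\pm1$ and exactly $k-1$ of them are negative.}

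Let $\mu\ne0$ and fix $j\le m$. We use the notation of Lemma \ref{lem:pyr} for $\mu$ in $\R^m$. Choose a simplex $C=[y_0,\dots,y_{m-1}]\in\MP_{(o)}(e_j^\perp\cap\R^m)$ with $z_{\mu'}(C)\ne0$. Put $y_m=te_j$ and $y_n=se_j$. Then $\delta(y)$ is a nonzero multiple of $t$. The points $y_0-y_n,\dots,y_m-y_n$ are the vertices of the pyramid in \eqref{eq:pyr} with $\alpha=t-s$ and $\gamma=-s$. They form a tuple in $\Omega_m$ on one of the regions $0<s<t$ and $t<s<0$.

By \eqref{eq:low} and \eqref{eq:pyr}, the highest weight coordinate of $B_\mu(y)$ is therefore a nonzero constant times the rational function
\[
\varphi(s,t)=\frac{t^{b+1-k}}{s^{q'}(t-s)^{b+q'}}\,J(s,t),\qquad J(s,t)=\int_0^1\big((1-\theta)t-s\big)^{q-1}\theta^e\,d\theta .
\]
Exchanging $y_0$ and $y_1$ changes the constant at most by a sign. Exchanging both $y_0,y_1$ and $y_m,y_n$ is an even permutation; here we use $m\ge2$. Hence $\varphi(s,t)=\pm\varphi(t,s)$, that is,
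\[
t^lJ(s,t)=\pm s^lJ(t,s),\qquad l=b+q'+1-k .
\]
The polynomial $J$ satisfies
\[
|J(1,0)|=\int_0^1\theta^e\,d\theta>0,\qquad J(0,1)=\int_0^1(1-\theta)^{q-1}\theta^e\,d\theta>0 .
\]
So $J$ is divisible by neither $s$ nor $t$, which forces $l=0$. Then the two integrals are equal, which forces $|\mu_j|=q=1$. This holds for every $j$, and $k-1=b+q'$ is the number of negative entries of $\mu$. If $\mu=0$, the same argument with $\varphi=t^{-k}$ gives $k=0$.

In particular, $k$ and $\mu$ determine each other. So $B_\mu$ is the only nonzero component of $B$ in degree $|\mu|$.

\textbf{Step 3.} \emph{If $\nu=\mu+e_i\prec\lambda$, then $\nu\in\Lambda_m\cup\{0\}$.}

Otherwise $R_\nu=0$, and \eqref{eq:B}, \eqref{eq:c} and \eqref{eq:low} give $B_\nu(y)=\pi_\nu X_{y_n}B_\mu(y)$. By invariance under even permutations, $X_{y_n}$ can be replaced by any $X_{y_j}$. For generic $y$ the differences $y_j-y_n$ span $\R^m$. So $\pi_\nu X_xB_\mu(y)=0$ for all $x\in\R^m$. The values of $B_\mu$ span the irreducible $\SL(m)$ module $S_\mu$. This contradicts Lemma \ref{lem:GT}.

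\textbf{Step 4. Conclusion.} We claim that
\begin{equation}\label{eq:sgn}
\mu_j=\sgn\lambda_j\qquad\text{for }1\le j\le m .
\end{equation}
Let $i$ be the number of positive entries of $\mu$. For $j\le i$, \eqref{eq:sgn} follows from $\lambda_j\ge\mu_j=1$. Suppose that $i<m$. Since $m\ge2$, the weight $\nu=\mu+e_{i+1}$ has both a zero and a nonzero entry. By Step 3, $\nu\not\prec\lambda$, which means that $\lambda_{i+1}=\mu_{i+1}$. As $\mu_{i+1}=\dots=\mu_m\in\{0,-1\}$ and $\mu\prec\lambda$, we get $\lambda_j=\mu_j$ for $i<j\le m$. This proves \eqref{eq:sgn}.

By \eqref{eq:sgn} and Step 2, $\mu$ and $k$ are the same for all nonzero $Z\in\MV_\lambda$. So $Z\mapsto c_\mu$ is a linear functional on $\MV_\lambda$ with trivial kernel. Hence $\dim\MV_\lambda=1$.

Next, $\lambda_2\le\mu_1\le1$ and $\lambda_{n-1}\ge\mu_m\ge-1$. By \eqref{eq:sgn}, the entries $\lambda_1,\dots,\lambda_{n-1}$ are all zero or all nonzero. Polarity exchanges convex unions and intersections, and $(\phi P)^*=\phi^{-t}P^*$. So $P\mapsto Z(P^*)$ is a nonzero element of $\MV_{(-\lambda_n,\dots,-\lambda_1)}$. It follows that $\lambda_2,\dots,\lambda_n$ are also all zero or all nonzero. Since $n\ge3$, both lists contain $\lambda_2$. Thus $\lambda\in\Lambda_n\cup\{0\}$.
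\end{proof}

\section{Non-measurable valuations on $\Poo$}\label{sec:K}

Our example is a logarithmic derivative of the symbol that relates the homology of $\GL(n)$ to Milnor $K$-theory in the work of Suslin \cite{Sus}. No $K$-theory is needed for the proof.

\begin{proof}[Proof of Theorem \ref{thm:4}]
Choose $t_1,\dots,t_n>0$ algebraically independent over $\mathbb Q$, and derivations $D_1,\dots,D_n$ of the field $\R$ with $D_it_j=\delta_{ij}t_j$. Extend them to $\mathbb K=\R(x_1,\dots,x_n)$ by $D_ix_j=0$. For $0\ne f\in\mathbb K$ put $\ell(f)=(D_1f,\dots,D_nf)/f$. Then $\ell(fg)=\ell(f)+\ell(g)$ and $\ell(-1)=0$.

For a positively oriented $n$-simplex $T=[v_0,\dots,v_n]$ with barycentric coordinate functions $b_0,\dots,b_n\in\mathbb K$, define
\[
\kappa(T)=\det\big(\ell(b_1)-\ell(b_0),\dots,\ell(b_n)-\ell(b_0)\big)\in\mathbb K .
\]
This is invariant under even permutations of the vertices. With $\sigma=b_0+b_1$, we have $\ell(\sigma/b_0)=(b_1/\sigma)\,\ell(b_1/b_0)$. So column operations give
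\[
\kappa(T)=\det\big(\ell(b_1/b_0),\ell(b_2/\sigma),\dots,\ell(b_n/\sigma)\big).
\]
Cut $T$ into two simplices at the point $(1-\theta)v_0+\theta v_1$ of the edge $[v_0,v_1]$. Both pieces have the same $\sigma,b_2,\dots,b_n$ as $T$. The ratio $b_1/b_0$ is replaced by $b_1/c$ and $-c/b_0$, where $c=\theta b_0-(1-\theta)b_1$. So $\kappa$ is additive under this cut.

Ludwig and Reitzner \cite{LR06} proved that any two triangulations of a polytope are connected by such cuts and their inverses. Hence $\kappa$ extends to a simple valuation $\MP^n\to\mathbb K$.

If $T$ is generic, then $\kappa(T)$ is regular at $x=o$, and its value there depends only on the numbers $b_j(o)$. These do not change under $\GL^+(n)$. Every $P\in\Poo$ can be dissected into generic simplices. So $Z(P)=\kappa(P)(o)$ is a $\GL^+(n)$ invariant valuation on $\Poo$. It is $0$ on simplices with rational vertices, and it is $1$ on a simplex with $b_j(o)/b_0(o)=t_j$ for $1\le j\le n$.

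Finally, suppose that $Z(P)=c+\zeta(V_n(P))+\eta(V_n(P^*))$. Replacing $P$ by $NP$ for $N=1,2,\dots$ shows that the last two terms vanish. Then $Z$ is constant, a contradiction.
\end{proof}

\textbf{Question}: What are the equivariant valuations on $\Poo$ if measurability is not assumed?

\end{document}
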